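\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,mathrsfs,hyperref}

\def\k{\Bbbk}\def\K{\mathbb{K}}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\cC{\mathscr{C}}\def\cG{\mathscr{G}}\def\cK{\mathscr{K}}\def\cL{\mathscr{L}}\def\cR{\mathscr{R}}
\def\ca{\mathfrak{a}}\def\cb{\mathfrak{b}}\def\cg{\mathfrak{g}}\def\cm{\mathfrak{m}}\def\cn{\mathfrak{n}}
\def\tf{{\tilde f}}\def\tM{\tilde M}
\def\RmX{R_X^{\oplus m}}
\def\Maps{\mathrm{Maps}(X,Y)}
\def\Aut{\mathrm{Aut}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Equivalence over $\k$ vs that over $\K$, by averaging]{Equivalence of map-germs over $\k$ vs that over $\K$:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

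\begin{document}

\begin{abstract}
Take two map-germs over a ring $\k$ that become (right, left-right or contact) equivalent over an extension $\K$. Kerner's theorem gives two situations in which they are already equivalent over $\k$. We give a simpler proof. An equivalence is a ring automorphism that carries certain affine subspaces onto others, and such an automorphism descends to $\k$:
\begin{itemize}
\item in characteristic zero, when it is unipotent, by iterating one averaging formula;
\item over an algebraically closed field, because decreasing chains of algebraic cosets stabilize.
\end{itemize}
Tangent spaces to orbits, Artin-Rees lemmas and the strong Artin approximation are not used. The base field no longer has to be uncountable. We also make explicit four provisos without which the original statement is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

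\section{Introduction}

\subsection{}
Let $f,\tf:X\to Y$ be formal, analytic or Nash map-germs over a base ring $\k$. Let $\cG$ be one of the groups $\cR,\cL,\cL\cR,\cC,\cK$. An extension $\k\subset\K$ can merge $\cG$-orbits, as happens for $x^2$ and $-x^2$ under $\R\subset\C$. Kerner's theorem, \cite[Theorem 5.1]{K1}, excludes such merging in two cases.
\begin{enumerate}[\bf 1.]
\item The characteristic is zero, the extension is faithfully flat, and one uses the subgroup $\cG^{(j)}$, $j\ge1$, of elements that are the identity modulo higher order terms.
\item The base field is algebraically closed.
\end{enumerate}

In \cite{K1} part 1 is proved by moving $\tf$ towards $f$ order by order, using the tangent image $T_\cG f$ and the Baker-Campbell-Hausdorff formula. The corrections need not tend to the identity, and an Artin-Rees lemma for the mixed module $T_{\cL\cR}f$ is required to make them converge. Part 2 rests on a strong Artin approximation with nested variables. For $\cL$ and $\cL\cR$ this brings in the assumption that the base field is uncountable.

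\subsection{The results}
We reprove this theorem, as Theorem \ref{Thm.Main}, by correcting the equivalence while keeping both maps fixed. The idea is visible for $\R\subset\C$. If a unipotent element $g$ sends $f$ to $\tf$, then so does $\bar g$. Thus $g^{-1}\bar g$ fixes $f$, and so does its unipotent square root. Then
\[
h=g\cdot(g^{-1}\bar g)^{1/2}
\]
is real and sends $f$ to $\tf$. In general there are three steps.
\begin{itemize}
\item (Lemma \ref{Lem.Linear}) All the requirements on $g$ have the form $g(L)=L'$, for affine subspaces $L,L'$ defined over $\k$. After this step the five groups and the singularities of $X,Y$ play no role.
\item (Lemma \ref{Lem.Averaging}) For part 1 we replace $g,\bar g$ by the two copies of $g$ over $\K\otimes_\k\K$, and iterate the formula above. The $n$'th correction has order at least $n$, so convergence is automatic.
\item (Lemma \ref{Lem.Closed}) For part 2 the solutions modulo $\cm^N$ form a coset of an algebraic group. A projective limit of such cosets is non-empty.
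\end{itemize}
Part 2 comes out stronger than in \cite{K1}. It holds over countable fields, and for filtrations that are not $\cm$-adic.

For formal germs we use only textbook algebra. Analytic and Nash germs are reduced to formal ones as in \cite{K1}, by the ordinary approximation theorem. That theorem involves no change of the base ring.

\subsection{Remarks}\label{Sec.Intro.Remarks}
\begin{enumerate}[\bf i.]
\item Read literally, \cite[Theorem 5.1]{K1} is false at four points. We prove it with the following provisos, and show in \S\ref{Sec.Sharp} that none of them can be omitted.
\begin{enumerate}[(a)]
\item For singular $Y$ the condition defining $\cG^{(j)}$ is imposed on all maps to the ambient space. It is used in this form in \cite[\S3.6]{K1}.
\item In part 1, if the ideal $I$ of the filtration consists of zero-divisors, then the first term of the filtration contains $I\cdot\RmX$.
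\item For analytic and Nash germs, the filtration is one for which the approximation theorem invoked in \cite{K1} holds.
\item In part 2 the ring $\K$ is obtained by extending the base field. The comparison of coefficients in \cite{K1} presupposes this.
\end{enumerate}
Proviso (a) is void for smooth targets, (b) and (c) hold for every filtration $I^\bullet\cdot\RmX$, and (d) is void when $\k$ is a field.

\item Over fields, the fact behind part 1 is the classical triviality of unipotent torsors, \cite[\S III.2.1]{Serre.Galois}. Our iteration adapts Yekutieli's averaging process \cite{Yekutieli}, whose use for Galois descent was observed by Reichstein (see the end of \S1 there). We replace the mean over a Galois group by a linear retraction $\K\to\k$, the usual device of faithfully flat descent. Retractions are used to descend gauge equivalence in \cite[\S1]{CPRW} and \cite[Theorem 1.19]{Emprin}.

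\item In part 2 the use of the Nullstellensatz is taken from \cite{K1}. The projective limit argument is classical for pro-algebraic groups, \cite{HM}, \cite{Serre.Pro}. Encoding a map by its graph goes back to Mather's definition of $\cK$.
\end{enumerate}

\section{Notations and conventions}

\subsection{Germs and maps}
We keep the setting of \cite[\S2]{K1}. Thus $R_X=\k[\![x]\!]/J_X$ and $R_Y=\k[\![y]\!]/J_Y$, or the analytic or Nash versions of these rings, with $y=(y_1,\dots,y_m)$. The singularities are arbitrary.

The ring $\k$ is, respectively, $\k_o[\![t]\!]/\ca$, or $\k_o\{t\}/\ca$ for a quasi-complete normed field $\k_o$, or an excellent Henselian local ring over a field. It may be a field. In all cases its completion is $\k_o[\![t]\!]/\ca$, and $\k_o$ is called the base field. The maximal ideals of $\k$ and $R_X$ are $\cm_\k$ and $\cm_X$. After eliminating superfluous variables, $J_X\subseteq(\cm_\k)+(x)^2$.

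A map $f\in\Maps$ is a vector in $\cm_X\cdot\RmX$ on which $J_Y$ vanishes.

\subsection{Filtrations}
Fix an ideal $I\subseteq\cm_X$ and a decreasing filtration $\tM^\bullet$ of $\RmX$ that defines the $I$-adic topology. Its terms are $R_X$-submodules. (This is implicit in the formula $\tM^\bullet_\K=R_{X,\K}\cdot\tM^\bullet$ of \cite[\S5.1]{K1}, taken for $\K=\k$.) Put $M^d:=\tM^d\cap\cm_X\cdot\RmX$.

\subsection{Change of the base ring}\label{Sec.Base.Change}
Until \S\ref{Sec.AP} all the germs are formal. Put $P=\k[\![x,y]\!]$, with maximal ideal $\cm$. For a finitely generated $P$-module $V$, such as $P^{\oplus r}$ or $\RmX$, and a $\k$-algebra $A$, put
\[
V_A:=\varprojlim A\otimes_\k V/\cm^NV .
\]
For a closed $\k$-submodule $W\subseteq V$ let $W_A\subseteq V_A$ be the closure of its $A$-span. A coset $L=v+W$ is called an \emph{affine subspace}, and $L_A:=v+W_A$. Every $\k$-linear map $\lambda:A\to B$ induces a continuous $P$-linear map $\lambda:V_A\to V_B$, and $\lambda(W_A)\subseteq W_B$.

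From now on $\K$ is a faithfully flat $\k$-algebra.

\begin{Lemma}\label{Lem.Coordinates}
There are elements $e_i\in\K$, with $e_0=1$, such that every $v\in V_\K$ is uniquely a convergent sum $\sum e_iv_i$ with $v_i\in V$. One has $v\in W_\K$ if and only if all $v_i\in W$.
\end{Lemma}
\begin{proof}
Lift to $\K$ a $\k_o$-basis of $\K/\cm_\k\K\ne0$ that contains $1$. By flatness this is a basis of $\K/\cm_\k^N\K$ over $\k/\cm_\k^N$ for every $N$, \cite[Theorem 7.10]{Matsumura}. Tensor with $V/\cm^NV$ and pass to the limit. The last claim holds because $W$ is closed and the coordinates $v_i$ are continuous in $v$.
\end{proof}

Thus $W\mapsto W_\K$ commutes with arbitrary intersections, and with preimages under continuous $\k$-linear maps. Also $L_\K\cap V=L$. The coefficient of $e_0$ is a $\k$-linear retraction $\pi:\K\to\k$.

\section{The groups $\cR,\cL,\cL\cR,\cC,\cK$ and their filtrations, via affine subspaces}

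\subsection{The groups}
As in \cite[\S3.1]{K1}, group elements are represented by coordinate changes $g=(\Phi(x),C(x,y))$ of the ambient space, where $\Phi$ preserves $J_X$. We identify $g$ with the automorphism $p\mapsto p(\Phi,C)$ of $P$.
\begin{itemize}
\item $g\in\cL\cR$ if $C$ depends only on $y$ and preserves $J_Y$.
\item $g\in\cK$ if $g$ preserves the ideals $(J_X,J_Y)$ and $(J_X,y)$.
\item The subgroups $\cL<\cL\cR$ and $\cC<\cK$ are given by $\Phi=x$, and $\cR$ is given by $C=y$.
\end{itemize}
The element $g$ sends $f$ to $\tf$ if $\tf\circ\Phi=C(x,f)$. In terms of the graph ideals $\Gamma_f:=(J_X,y-f)\subset P$ this reads $g(\Gamma_\tf)=\Gamma_f$.

For $j\ge0$ the subgroup $\cG^{(j)}$ consists of those $g$ for which both $g$ and $g^{-1}$ satisfy
\begin{equation}\label{Eq.Filtered}
u\circ\Phi\equiv u\equiv C(x,u)\mod M^{d+j},\qquad\text{for all } d\ge1,\ u\in M^d .
\end{equation}
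For smooth $Y$ this is the definition of \cite[\S3.2]{K1}. For singular $Y$ the definition printed there tests only $u\in M^d\cap\Maps$. This is proviso (a); see also Remark \ref{Rem.Printed}.

The groups $\cG_\K$ and $\cG^{(j)}_\K$ are defined likewise, with $P_\K$ and $M^\bullet_\K$. All automorphisms are local. Over $\K$ this means that they preserve the ideal generated by $\cm$.\footnote{Nothing is lost by this. In part 2 of Theorem \ref{Thm.Main} one can replace $\K_o$ by a residue field. In part 1, with $I\neq0$, we have $C(x,0)\in M^d_\K$ for all $d$. By \eqref{Eq.Leibniz}, multiplication by $\Phi_i-x_i$ sends each $M^d$ into $M^{d+1}_\K$, so the coordinates of $\Phi_i-x_i$ are non-units.}

\subsection{Equivalence is a linear condition}

\begin{Definition}
An automorphism $h\in\Aut_\k(P)$ is a \emph{$\k$-model} of $g\in\Aut_\K(P_\K)$ if
\[
g(L_\K)=L'_\K\quad\Longrightarrow\quad h(L)=L'
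\]
for all $r$ and all affine subspaces $L,L'\subseteq P^{\oplus r}$. Here $g$ and $h$ act componentwise.
\end{Definition}

\begin{Lemma}\label{Lem.Linear}
Let $\k_o$ be infinite. Suppose $g\in\cG_\K$, resp.\ $g\in\cG_\K^{(j)}$, sends $f$ to $\tf$. Then every $\k$-model $h$ of $g$ lies in $\cG$, resp.\ $\cG^{(j)}$, and sends $f$ to $\tf$.
\end{Lemma}
\begin{proof}
Membership in $\cG$ means preserving some of the affine subspaces
\[
\k[\![x]\!],\quad J_X,\quad \k[\![y]\!],\quad J_Y,\quad (J_X,J_Y),\quad (J_X,y),\quad \{x\},\quad \{y\}.
\]
So $h\in\cG$, and likewise $h(\Gamma_\tf)=\Gamma_f$.

Now let $g\in\cG^{(j)}_\K$. For $u\in M^d$ it preserves $L_\K$, where $L\subset\k[\![x]\!]^{\oplus m}$ is the preimage of $u+M^{d+j}$. Hence $h^{\pm1}$ satisfy the first congruence of \eqref{Eq.Filtered}. For the second congruence it is enough to show that $g$ preserves $y+W_\K$, where
\begin{equation}\label{Eq.W}
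W:=\{p\in P^{\oplus m}\mid p(x,u)\in M^{d+j}\text{ for all } d\ge1,\ u\in M^d\}.
\end{equation}
By Lemma \ref{Lem.Coordinates}, $W_\K$ is defined by the conditions $p(x,u)\in M_\K^{d+j}$ for $u\in M^d$. Thus $g(y)-y\in W_\K$.

Let $p\in W$. We claim that $p(x,v)\in M_\K^{d+j}$ also for $v=\sum e_iv_i\in M^d_\K$. Indeed, modulo $M^{d+j}+\cm_X^N\RmX$ the vector $p(x,\sum s_iv_i)$ is a polynomial in finitely many $s_i$. It vanishes for all $s_i\in\k_o$, hence identically. Now put $s_i=e_i$ and let $N\to\infty$.

For $u\in M^d$ apply this to $v=C(x,u)\circ\Phi^{-1}$. We get $(gp)(x,u)=p(x,v)\circ\Phi\in M_\K^{d+j}$, that is, $gp\in W_\K$. So $g$ maps $y+W_\K$ into itself, and the same holds for $g^{-1}$.
\end{proof}

\subsection{Unipotence}
Call $g\in\Aut_\K(P_\K)$ \emph{unipotent} if its linear part is unitriangular in some $\k_o$-basis of $\cm/(\cm^2+\cm_\k P)$. For $g=(\Phi,C)$ it is enough to check this for the two diagonal blocks, $\partial_x\Phi$ and $\partial_yC$ modulo $\cm$.

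For the filtration $\cm_X^\bullet\cdot\RmX$ the next lemma is evident. In general it uses Chevalley's lemma: a decreasing sequence of submodules of a finitely generated module over a complete local ring converges to its intersection (cf.\ \cite[Exercise 8.7]{Matsumura}).

\begin{Lemma}\label{Lem.Unipotent}
Let $\k_o$ be infinite, $j\ge1$ and $(\Phi,C)\in\cG^{(j)}_\K$.
\begin{enumerate}[\bf 1.]
\item If $M^1\supseteq I^c\cdot\RmX$ for some $c$ with $I^c\ne0$, then the block $\partial_yC$ is unipotent.
\item If $I$ contains a non-zero-divisor, then the block $\partial_x\Phi$ is unipotent.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} Take the algebra of matrices $B$ over $R_X$ with $BM^d\subseteq M^{d+1}$ for all $d\ge1$. Every long enough product of them sends $I^c\RmX$ into $I^{c+1}\RmX$, so it has no invertible entry. Thus modulo $\cm_X$ this algebra is nilpotent, hence strictly triangular in some basis. Rescaling $u$ in \eqref{Eq.W} shows that it contains $\partial_yp(x,0)$ for each $p\in W$. Finally, $C-y\in W_\K$.

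{\bf 2.} The ideals $\cb^e:=\{a\in\cm_X\mid aM^d\subseteq M^{d+e}\text{ for all }d\ge1\}$ start from $\cb^0=\cm_X$ and have zero intersection. So $\cb^e\subseteq\cm_X^2$ for $e\gg1$. The automorphism $\phi(a):=a\circ\Phi$ satisfies
\begin{equation}\label{Eq.Leibniz}
(\phi(a)-a)\cdot\phi(u)=(\phi-1)(au)-a\cdot(\phi-1)u .
\end{equation}
With Lemma \ref{Lem.Coordinates} this gives $(\phi-1)\cb^e\subseteq\cb_\K^{e+1}$. Take a basis adapted to the images of the ideals $\cb^e$.
\end{proof}

\section{Two descent lemmas and the ordinary Artin approximation}

\subsection{Averaging}

\begin{Lemma}\label{Lem.Averaging}
If $char(\k)=0$, then every unipotent $g\in\Aut_\K(P_\K)$ has a $\k$-model.
\end{Lemma}
\begin{proof}
{\bf Step 1. Orders.} Choose coordinates $z_1,\dots,z_s$ in $P$ such that $g(z_i)-z_i$ lies in the ideal generated by $z_{i+1},\dots,z_s$, $(z)^2$ and $\cm_\k$. Give $z_i$ the weight $s+i$, and give the generators $t$ of $\cm_\k$ the weight $2s+1$. Let $F^e\subseteq P$ be the ideal generated by the monomials of weight $\ge e$. These ideals define the $\cm$-adic topology.

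Say that a continuous $A$-linear operator $T$ on $P_A$ is $O(n)$ if $T(F^e)\subseteq F_A^{e+n}$ for all $e$. Orders add under composition, and $g=1+O(1)$.

The logarithm of an automorphism $c=1+O(1)$ is a derivation. Indeed, modulo $F^e_A$ the identity $c^l(ab)=c^l(a)c^l(b)$ is polynomial in $l\in\N$, and one differentiates it at $l=0$. The exponential of an $O(1)$ derivation is an automorphism, by the Leibniz rule.

An operator $T$ amounts to its restriction $P\to P_A$. So a $\k$-linear map $\lambda:A\to B$ turns $T$ into an operator $\lambda T$ on $P_B$, whose restriction to $P$ is $\lambda\circ T$. This preserves the property $O(n)$. As $\lambda$ is $P$-linear, it takes derivations to derivations.

\medskip
{\bf Step 2. The correction.} Put $A=\K\otimes_\k\K$, with its two embeddings $\iota_1,\iota_2:\K\to A$. Define $\rho:A\to\K$ by $\rho(a\otimes b)=a\cdot\pi(b)$. Then $\rho\iota_1=Id$, $\rho\iota_2=\pi$ and $\iota_1\pi=\iota_2\pi$. Put $g_1=\iota_1g$, $g_2=\iota_2g$ and
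\begin{equation}\label{Eq.Average}
c:=g_1^{-1}g_2,\qquad \sigma:=\rho(\ln c),\qquad g':=g\cdot\exp(\sigma).
\end{equation}
By Step 1, $\sigma$ is a derivation and $g'=1+O(1)$ is an automorphism of $P_\K$.

Suppose $g(L_\K)=L'_\K$, with $L=v+W$. Both $g_1$ and $g_2$ carry $L_A$ onto $L'_A$, so $c$ preserves $L_A$. Thus $c-1$ sends $v$ and $W_A$ into $W_A$, and hence so does $\ln c$. Then $\sigma$ sends $v$ and $W_\K$ into $W_\K$, so $\exp(\pm\sigma)$ preserve $L_\K$. Therefore $g'(L_\K)=L'_\K$.

\medskip
{\bf Step 3. Convergence.} Suppose $g-\pi g=O(n)$. This holds for $n=1$. Then $g_2-g_1=(\iota_2-\iota_1)(g-\pi g)=O(n)$. As $c=1+g_1^{-1}(g_2-g_1)$, we get, modulo $O(n+1)$,
\[
\ln c\equiv g_2-g_1,\qquad \sigma\equiv\pi g-g,\qquad g'\equiv g+\sigma\equiv\pi g .
\]
Hence $g'-g=O(n)$ and $g'-\pi g'=O(n+1)$.

So the iterates of \eqref{Eq.Average} converge to an automorphism $h=1+O(1)$ with $h=\pi h$, and their inverses converge to $h^{-1}$. Thus $h$ restricts to an automorphism of $P$. Each relation $g(L_\K)=L'_\K$ passes to the limit, because $L_\K$ and $L'_\K$ are closed. Intersecting with $P^{\oplus r}$ gives $h(L)=L'$.
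\end{proof}

\subsection{Algebraically closed base field}

\begin{Lemma}\label{Lem.Closed}
Let $\k_o$ be algebraically closed, and let $\K=\K_o\otimes_{\k_o}\k$ for a ring $\K_o\supseteq\k_o$. Then every $g\in\Aut_\K(P_\K)$ has a $\k$-model.
\end{Lemma}
\begin{proof}
Consider all the pairs $L,L'$ with $g(L_\K)=L'_\K$. Let $Z_N$ be the set of $\k$-algebra automorphisms of $P/\cm^N$ that carry the image of each $L$ onto the image of the corresponding $L'$. It is cut out in the finite-dimensional group $GL_{\k_o}(P/\cm^N)$ by polynomial equations. The jet of $g$ solves these equations over $\K_o$. So $Z_N\ne\varnothing$, by the Nullstellensatz.

The set $Z_N$ is a coset of the algebraic group $H_N$ of automorphisms that preserve the image of each $L$. For $N'\ge N$ the truncation $H_{N'}\to H_N$ is a homomorphism of algebraic groups, so its image is closed, \cite[Corollary 1.4]{Borel}. Hence the images of the sets $Z_{N'}$ form a decreasing chain of non-empty closed subsets of $Z_N$. This chain stabilizes, at some $Z^\infty_N\neq\varnothing$.

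The maps $Z^\infty_{N+1}\to Z^\infty_N$ are onto, since both sets are images of one $Z_{N'}$. A compatible sequence of their elements defines $h\in\Aut_\k(P)$. As $L$ and $L'$ are closed, $h(L)=L'$.
\end{proof}

\subsection{From formal germs to analytic and Nash germs}\label{Sec.AP}
We quote the same result as \cite[\S4.2.1]{K1}, under the same assumption on $f$. Namely, if $f$ is analytic and $\cG=\cL,\cL\cR$, then $f$ is finitely $\cG$-determined or of finite singularity type. In positive characteristic the latter includes the lifting conditions listed in \cite[\S4.1]{K1}.

\begin{Theorem}[\cite{Artin}, \cite{Shiota}, \cite{K2}, \cite{K3}]\label{Thm.AP}
Let $f,\tf$ be analytic, resp.\ Nash, with $f$ as above. Every formal $\cG$-equivalence between them agrees, to any prescribed order, with an analytic, resp.\ Nash, $\cG$-equivalence between them. The same holds for the subgroups $\cG^{(j)}$ of a filtration $I^\bullet\cdot\RmX$.
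\end{Theorem}

For singular $Y$ the last sentence yields an element of $\cG^{(j)}$ in the sense of \cite{K1}, which is the conclusion claimed there.

Call a filtration \emph{admissible} if the formal $\cG^{(j)}$-equivalence of $f,\tf$ implies their $\cG^{(j)}$-equivalence. By Theorem \ref{Thm.AP} all the filtrations $I^\bullet\cdot\RmX$ are admissible. So are all those whose formal group $\cG^{(j)}$ is $\cm$-adically open in $\cG$, such as the filtrations of \cite[\S5.2]{K1}.

\section{$\cG_\K$-equivalence vs $\cG_\k$-equivalence}

\subsection{}
Take formal, analytic or Nash maps $f,\tf\in\Maps$, with $f\in I\cdot\RmX$. In the analytic and Nash cases let $f$ be as in \S\ref{Sec.AP}, and for the statements on $\cG^{(j)}$ let the filtration be admissible.

\begin{Theorem}\label{Thm.Main}
\begin{enumerate}[\bf 1.]
\item Let $char(\k)=0$, let $\k\subset\K$ be faithfully flat, and let $j\ge1$. If $I$ consists of zero-divisors, assume $I\cdot\RmX\subseteq\tM^1$. Then $\tf\in\cG^{(j)}_\K f$ implies $\tf\in\cG^{(j)}f$.
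\item Let $\k_o$ be algebraically closed, of any characteristic. Let $\K$ be obtained by extending the base field, i.e.\ its $\cm_\k$-adic completion is $\K_o[\![t]\!]/(\ca)$ for a ring $\K_o\supseteq\k_o$. Then $\tf\in\cG_\K f$ implies $\tf\in\cG f$. Moreover, $\tf\in\cG^{(j)}_\K f$ implies $\tf\in\cG^{(j)}f$, for every $j\ge0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Complete all the rings and modules. Replace $\K$ by $\K\otimes_\k\hat\k$ in part 1, and by $\K_o\otimes_{\k_o}\hat\k$ in part 2. The given equivalence induces an automorphism $g=(\Phi,C)$ of $P_\K$. By \S\ref{Sec.AP} it is enough to find a formal equivalence over $\k$. The field $\k_o$ is infinite, so by Lemma \ref{Lem.Linear} it is enough to find a $\k$-model of $g$.

In part 2 this is Lemma \ref{Lem.Closed}.

In part 1, if $I$ contains a non-zero-divisor, then $g$ is unipotent by Lemma \ref{Lem.Unipotent}, and Lemma \ref{Lem.Averaging} applies. If $I=0$, then $f=\tf=0$. In the remaining case $f\in M^1$, hence $\tf\in M^1$, and $\partial_yC$ is unipotent by Lemma \ref{Lem.Unipotent}. Only the action of $\Phi$ on $M^1_\K$ matters. So Lemma \ref{Lem.Zero.Divisors} below allows us to make $\Phi$ unipotent too, and Lemma \ref{Lem.Averaging} applies again.
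\end{proof}

\begin{Remark}\label{Rem.Printed}
Proviso (b) is not needed if the given equivalence is unipotent. For the filtration $\cm_X^\bullet\cdot\RmX$ the same is true of proviso (a), and part 2 does not need (a) at all. Indeed, for this filtration and one map $u\in M^d\cap\Maps$, the congruences \eqref{Eq.Filtered} say that $g$ preserves the preimage of $u+\cm_X^{d+j}\RmX$ and the ideal $\Gamma_u+\cm^{d+j}$. So Lemma \ref{Lem.Linear} holds also with the definition printed in \cite{K1}.
\end{Remark}

\subsection{Ideals of zero-divisors}
In this degenerate case an element of $\cR^{(j)}$ may have no logarithm, so the argument of \cite{K1} does not apply to it. An example is $x_2\mapsto-x_2$ on $\k[\![x_1,x_2]\!]/(x_1x_2)$, with $I=(x_1)$. The next lemma serves only to include this case. We use the notation of \S\ref{Sec.Base.Change}.

\begin{Lemma}\label{Lem.Zero.Divisors}
Let $char(\k)=0$, $j\ge1$ and $\phi\in\cR_\K^{(j)}$. After replacing $\K$ by a localization, still faithfully flat over $\k$, the automorphism $\phi$ agrees on $M^1_\K$ with a unipotent element of $\cR_\K$.
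\end{Lemma}
\begin{proof}
Localize $\K$ at a prime minimal over $\cm_\k\K$. Lift to $\K$ a transcendence basis of its residue field over $\Q$. It generates a subfield over which all the rings $\K/\cm_\k^N\K$ are integral. By Cayley-Hamilton, the operator $\phi$ on $\K\otimes R_X/\cm_X^N$ is algebraic over this subfield, so it has a Jordan decomposition. The unipotent parts are $\K$-algebra automorphisms, compatible as $N$ varies. They agree with $\phi$ on the image of $M^1_\K$, where $\phi-1$ is nilpotent. Their logarithms define a derivation $\xi=\sum e_i\xi_i$ that equals $\ln\phi$ on $M^1_\K$.

Let $\cg^e$ be the module of $\k$-derivations of $R_X$ that preserve $\cm_X$ and send $M^d$ into $M^{d+e}$ for all $d\ge1$. Then $\xi_i\in\cg^j$, and $\cn:=\bigcap\cg^e$ kills $M^1$. Choose a composition series of $\cm_X/(\cm_X^2+\cm_\k R_X)$ under the Lie algebra $\cg^j$. Let $\bar\cg$ be the image of $\cg^j$ acting on the sum of the factors. Being completely reducible, $\bar\cg$ is the sum of a semisimple Lie algebra and a center that consists of semisimple operators, \cite[Chapter III, Theorem 10]{Jacobson}. We claim that $\cn\to\bar\cg$ is onto.
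\begin{itemize}
\item The semisimple algebra is perfect, and $[\cg^a,\cg^b]\subseteq\cg^{a+b}$. So it lies in the image of each $\cg^e$, $e\ge j$. By Chevalley's lemma it lies in the image of $\cn$.
\item Lift a central element to $\zeta\in\cg^j$. The semisimple part of $\zeta$, taken on each $R_X/\cm_X^N$, is a derivation with the same image. It kills $M^1$, so it lies in $\cn$.
\end{itemize}
Only finitely many $\xi_i$ have a non-zero image in $\bar\cg$. Subtract from each of these an element of $\cn$ with the same image. The new derivation $\xi'$ has a strictly triangular linear part and still equals $\ln\phi$ on $M^1_\K$. Take $\exp(\xi')$.
\end{proof}

\subsection{Remarks on the assumptions of Theorem \ref{Thm.Main}}\label{Sec.Sharp}
The statement fails if any one of the provisos of \S\ref{Sec.Intro.Remarks} is omitted.
\begin{enumerate}[(a)]
\item Take $\R\subset\C$, $X=(\R^1,o)$, the $\cm_X$-adic filtration, and $J_Y=(y_2^2-y_1^4,\ y_3^3-y_1^4y_2y_3)$. The automorphism $(y_1,-y_2,\sqrt{-1}\,y_3)$ changes every arc on $Y_\C$ only by terms of higher order. So it lies in $\cL_\C^{(1)}$ as printed in \cite{K1}. It sends $f=(x,x^2,0)$ to $\tf=(x,-x^2,0)$.

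Every real arc on $Y$ congruent to $\tf$ modulo $x^3$ is a reparametrization of $\tf$. This fails for $f$, because of the arc $(x,x^2,x^3)$. So the two maps are not even $\cL\cR$-equivalent over $\R$.

\item Take $R_X=\R[\![x]\!]/(x^3)$, $I=(x)$ and $\tM^1=0$. Then $\cR^{(j)}=\cR$. The functions $x^2$ and $-x^2$ are equivalent over $\C$ but not over $\R$.

\item Take $\k=\bar\Q\subset\C$, $R_X=\k\{x_1,\dots,x_4\}$ and a transcendental $\theta\in\R$. Put
\[
\alpha=\sum n!\,x_1^n,\qquad \beta=\sum\lfloor\theta\, n!\rfloor\, x_1^n,\qquad w=x_4+x_2\beta-x_3\alpha .
\]
Then $\alpha$ diverges and $\theta\alpha-\beta$ converges. Filter $R_X^{\oplus2}$ by the ideals whose completions are $w\cdot(x)^{d-1}+(x)^{2d-1}$. The analytic coordinate change $x\mapsto x+x_1^3\cdot(0,1,\theta,\theta\alpha-\beta)$ fixes $w$, so it lies in $\cR_\C^{(1)}$. It transforms $(x_1,x_2)$ into $(x_1,x_2+x_1^3)$.

Suppose an element of $\cR^{(1)}$ does the same. It preserves the filtration, hence the formal ideal $(w)$. Restricting to the $x_1$-axis gives $c+x_1^3\beta-b\alpha=0$ for some $b,c\in\k\{x_1\}$. Then $(b-\theta x_1^3)\alpha$ converges, so $b=\theta x_1^3$. This contradicts $\theta\notin\k$.

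\item In characteristic $p$ take the faithfully flat extension $\k_o[\![t]\!]\subset\k_o[\![t^{1/p}]\!]$. The functions $x^p$ and $(1+t)x^p$ are right equivalent only over the larger ring. In any characteristic the same holds for $x$ and $tx$, under $\k_o[\![t]\!]\subset\k_o(\!(t)\!)$.
\end{enumerate}

\end{document}
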